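\documentclass[12pt,a4paper]{amsart}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Link}{Link}

\title{A four-point negative correlation inequality for random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kahn, and Grimmett and Winkler, conjectured that any two edges of a random spanning forest are negatively correlated.
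The case of adjacent edges was proved recently.
We treat disjoint edges.
For every weighted graph and any four of its vertices, we prove that the conjectured inequality holds after summation over the three pairings of these vertices.
We bound the sum below by an explicit sum of squares and characterize equality.
This proves the conjecture for any pair of disjoint edges whose ends admit a symmetry of order three.
It also gives a monotonicity theorem for the expected weight of a tree under rank-one perturbations of arbitrary edge weights.
The proof uses a stable determinantal model, a deformation argument, and a recursion along disjoint paths.
We do not settle the conjecture for an arbitrary pair of disjoint edges.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a finite set, and give each unordered pair $ij$ of distinct elements a weight $w_{ij}\geqslant0$.
Let $G$ be the graph whose edges are the pairs of positive weight.
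A \emph{forest} is a set of pairs containing no cycle.
Its \emph{trees} are its connected components on $V$, isolated vertices included.
Put
\[
 w(F)=\prod_{e\in F}w_e,\qquad
 Z=\sum_{F\text{ forest}}w(F),\qquad
 \PP(F)=\frac{w(F)}Z.
\]
The measure $\PP$ is the \emph{arboreal gas}.
When all edges of $G$ have weight one, it is the uniform measure on the spanning forests of $G$.
For two pairs $e,f$, define
\[
 \kappa(e,f)=-\frac{\partial^2\log Z}{\partial w_e\,\partial w_f}.
\]
If $e\ne f$, then
\[
 \PP(e\in F)\,\PP(f\in F)-\PP(e,f\in F)=w_ew_f\,\kappa(e,f).
\]
When the sum defining $Z$ is restricted to spanning trees, the corresponding quantity is the square of a transfer impedance, and is therefore nonnegative; see \cite[Chapter~4]{LP}.
For forests, the same sign was conjectured in the uniform case by Kahn \cite[Conjecture~10.11]{Kahn} and by Grimmett and Winkler \cite[Conjecture~1.1]{GW}.
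Pemantle \cite{Pemantle} records the question as one of P.~Winkler.
We state the weighted form studied by Semple and Welsh \cite{SW}.

\begin{problem}[Kahn, Grimmett--Winkler]\label{prob:main}
Is $\kappa(e,f)\geqslant0$ for all weights and all pairs $e\ne f$?
\end{problem}

Grimmett and Winkler checked the uniform case for graphs with at most eight vertices \cite[Theorem~1.3]{GW}.
Semple and Welsh showed that the weighted property survives series and parallel extensions \cite[Proposition~3.7]{SW}.
For unit weights, the answer is affirmative on large complete graphs by Stark \cite{Stark}, on all complete graphs by Gupta \cite{Gupta}, and on complete bipartite graphs by Cao and Fu \cite{CF}.
On a general graph, the theory of Lorentzian polynomials gives
$\PP(e,f\in F)\leqslant2\,\PP(e\in F)\PP(f\in F)$ \cite{BH,HSW}.
Very recently, the conjecture was proved for adjacent edges \cite{Adjacent}.

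The remaining case is thus $e=ab$ and $f=cd$ with four distinct ends.
We do not solve this case in general.
Our main result is that, on every weighted graph, the inequality holds for the sum over the three ways of pairing the ends.

For $I\subset V$, let $Z_I$ be the total weight of the forests in which no tree contains two vertices of $I$.
For $S\subset V$ with $|S|=2k$, a \emph{linkage} of $S$ is a set $P$ of $k$ vertex-disjoint paths in $G$ whose ends are exactly the vertices of $S$.
We write $\Link(S)$ for the set of linkages, $V(P)$ for the vertex set of $P$, and $w(P)$ for the product of its edge weights.

\begin{maintheorem}\label{thm:four}
For any weights and any set $S=\{a,b,c,d\}$ of four vertices,
\begin{equation}\label{eq:four}
 \kappa(ab,cd)+\kappa(ac,bd)+\kappa(ad,bc)
 \geqslant\frac{2}{Z^2}\sum_{P\in\Link(S)}w(P)\,Z_{V(P)}^2.
\end{equation}
In particular, the left side is nonnegative.
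It vanishes if and only if $S$ has no linkage.
\end{maintheorem}

When a symmetry permutes the three terms, Theorem~\ref{thm:four} answers Problem~\ref{prob:main} for each of them.

\begin{corollary}\label{cor:symmetry}
Suppose that a weight-preserving permutation of $V$ fixes $a$ and permutes three further vertices $b,c,d$ cyclically.
Then $\kappa(ab,cd)\geqslant0$, with strict inequality if and only if $\{a,b,c,d\}$ has a linkage.
The sign is unchanged if $w_{ab}$ and $w_{cd}$ are then replaced by arbitrary nonnegative numbers.
\end{corollary}

For example, take any graph, replace its vertices by cliques, and replace its edges by complete bipartite graphs.
For constant edge weights, Corollary~\ref{cor:symmetry} and the adjacent case show that an edge inside one of the cliques is negatively correlated with every other edge meeting that clique.
A single clique gives negative correlation on every complete graph, for every constant edge weight.

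Write $a\lra b$ for the event that $a$ and $b$ belong to the same tree.
Problem~\ref{prob:main} is equivalent to the monotonicity of $\PP(a\lra b)$ in all the weights.
The summed inequality suffices for the following case of this monotonicity, which requires no symmetry.

\begin{maintheorem}\label{thm:monotone}
Let $w$ be arbitrary, let $y\in\R_{\geqslant0}^V$, and let $\PP_t$ be the arboreal gas with weights $w_{ij}+ty_iy_j$.
For every vertex $a$, the expected $y$-weight of the tree containing $a$,
\[
 \sum_{b\in V}y_b\,\PP_t(a\lra b),
\]
is nondecreasing in $t\geqslant0$.
\end{maintheorem}

Theorem~\ref{thm:four} is the case $k=2$ of an inequality for any even number of vertices.

\begin{maintheorem}\label{thm:general}
For every $S\subset V$ with $|S|=2k$,
\[
 (-1)^k\sum_{I\subset S}(-1)^{|I|}Z_I\,Z_{S\setminus I}
 \geqslant2^k\sum_{P\in\Link(S)}w(P)\,Z_{V(P)}^2.
\]
\end{maintheorem}

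The proof has three ingredients.
The first is the fermionic representation of forests due to Caracciolo, Jacobsen, Saleur, Sokal, and Sportiello \cite{CJSSS}.
We write it as a differential operator applied to a determinant.
A theorem of Lieb and Sokal \cite{LS} then shows that the generating polynomial of the $Z_I$ is stable, as it does for the mixed characteristic polynomials of Marcus, Spielman, and Srivastava \cite{MSS}.
The second is a nonvanishing argument of Grace type.
It determines the sign of an alternating quadratic expression in a stable polynomial by deforming that expression to its leading coefficient.
The third is a recursion that removes a linkage one vertex at a time.
For $k=1$ and a diagonal matrix, it reduces to the Christoffel--Darboux identity of Heilmann and Lieb for matching polynomials \cite{HL}.

Section~\ref{sec:prelim} expresses the left side of~\eqref{eq:four} through the $Z_I$ and recalls the facts about stability that we need.
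Section~\ref{sec:model} constructs the determinantal model.
Section~\ref{sec:higher} gives the deformation and the recursion, and proves Theorem~\ref{thm:general}.
Section~\ref{sec:disjoint} deduces the other results, and Section~\ref{sec:open} states two open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Separation weights and the three pairings}

Deleting $ab$ from a forest that contains it gives a bijection onto the forests that separate $a$ from $b$.
Hence $\partial Z/\partial w_{ab}=Z_{\{a,b\}}$, and
\begin{equation}\label{eq:derivative}
 \kappa(ab,cd)=\frac{\partial}{\partial w_{cd}}\PP(a\lra b).
\end{equation}
Note that $Z_I=Z$ when $|I|\leqslant1$.
Also $Z_I\geqslant1$ for every $I$, because the empty forest is counted.

\begin{lemma}\label{lem:pairings}
For a set $S=\{a,b,c,d\}$ of four vertices,
\[
 Z^2\bigl(\kappa(ab,cd)+\kappa(ac,bd)+\kappa(ad,bc)\bigr)
 =\frac12\sum_{I\subset S}(-1)^{|I|}Z_I\,Z_{S\setminus I}.
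\]
\end{lemma}

\begin{proof}
Call a pairing $\{e,f\}$ of $S$ admissible for a forest $F$ if $e,f\notin F$ and $F\cup\{e,f\}$ is a forest.
Then
\[
 Z^2\kappa(ab,cd)=Z_{\{a,b\}}Z_{\{c,d\}}
 -Z\sum_{F:\ \{ab,cd\}\text{ admissible}}w(F).
\]
The trees of $F$ induce a partition of $S$.
If this partition has four blocks, all three pairings are admissible and all four triples in $S$ are separated.
If it has three blocks, two pairings are admissible and two triples are separated.
If it has at most two blocks, no pairing is admissible and no triple is separated.
Thus the sum of $w(F)$ over all forests and all their admissible pairings is
\[
 \sum_{I\subset S,\ |I|=3}Z_I-Z_S.
\]
The left side of the asserted identity is therefore
\[
 \frac12\sum_{I\subset S,\ |I|=2}Z_IZ_{S\setminus I}
 -Z\sum_{I\subset S,\ |I|=3}Z_I+Z\,Z_S,
\]
which equals the right side.
\end{proof}

\subsection{Stable polynomials}

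A complex polynomial is \emph{stable} if it is identically zero, or has no zero at which all variables have positive imaginary part.
It is \emph{real stable} if its coefficients are also real, and \emph{multiaffine} if its degree in each variable is at most one.
We write $\partial_i=\partial/\partial x_i$ and $\partial_I=\prod_{i\in I}\partial_i$.

We use the following standard facts; see \cite[Section~2]{Wagner}.
If $M$ is a real symmetric matrix, then $\det(M+\diag(x))$ is real stable.
Substituting a real number for a variable preserves stability, by Hurwitz's theorem.
If $g(x)$ is real stable, then so is $g(-x)$, by complex conjugation.

\begin{proposition}[Lieb--Sokal {\cite[Proposition~2.2]{LS}}]\label{prop:LS}
If $p$ and $g$ are stable polynomials in $n$ variables, then $p(-\partial_1,\ldots,-\partial_n)\,g$ is stable.
\end{proposition}

Lieb and Sokal work with the right half-plane, and the minus signs come from rotating it to the upper half-plane.
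We need only the two stable polynomials $z_i+z_j$ and $1-wz_iz_j$, where $w\geqslant0$.
They show that the operators $\partial_i+\partial_j$ and $1-w\,\partial_i\partial_j$ preserve stability.

\section{A determinantal model for the separation weights}\label{sec:model}

For a real symmetric matrix $M$ indexed by $V$ and nonnegative weights $w$, define
\[
 \Phi_{M,w}(x)=\prod_{ij}(1-w_{ij}\,\partial_i\partial_j)\,
 \det\bigl(M+\diag(x)\bigr).
\]
The product runs over unordered pairs.
This polynomial is multiaffine, and the coefficient of $\prod_{v\in V}x_v$ in it is one.
By Proposition~\ref{prop:LS}, it is real stable.
We keep $M$ and $w$ independent, because the induction below changes $w$ while leaving $M$ fixed.

Let $L$ be the Laplacian of $w$, with $L_{ij}=-w_{ij}$ for $i\ne j$ and with zero row sums.
For a tree $T$, put $x(T)=\sum_{v\in T}x_v$.
The next lemma is a form of the representation in \cite{CJSSS}; we include a direct proof.

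\begin{lemma}\label{lem:model}
For $M=\mathrm{Id}+L$,
\[
 \Phi_{M,w}(x)=\sum_Fw(F)\prod_{T\text{ tree of }F}\bigl(1+x(T)\bigr).
\]
In particular, $\partial_I\Phi_{M,w}(0)=Z_I$ for every $I\subset V$.
\end{lemma}

\begin{proof}
By the matrix-forest theorem, $\det(\mathrm{Id}+L+\diag(x))$ is a sum over forests $F'$ with one root in each tree.
Such a rooted forest has weight $w(F')\prod_r(1+x_r)$, the product being over its roots.
On multiaffine polynomials,
\[
 \prod_{ij}(1-w_{ij}\,\partial_i\partial_j)
 =\sum_{N\text{ matching}}(-1)^{|N|}w(N)\,\partial_{V(N)},
\]
where $V(N)$ is the set of vertices covered by $N$.
The term indexed by $N$ selects the rooted forests whose roots include $V(N)$, and removes the factors attached to these roots.

For such a pair $(F',N)$, the union $F=F'\cup N$ is a forest.
Each tree of $F$ carries exactly one mark: either an unmatched root or an edge of $N$.
Conversely, a forest with one marked vertex or edge in each tree determines $(F',N)$, by deleting the marked edges and making their ends roots.
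A marked vertex $v$ contributes $1+x_v$, and a marked edge contributes $-1$.
Summing over the marks of a tree $T$ with $m$ vertices gives
\[
 m+x(T)-(m-1)=1+x(T).
\]
This proves the formula.
The monomial $\prod_{i\in I}x_i$ occurs in $\prod_T(1+x(T))$ exactly when $F$ separates $I$, and then has coefficient one.
\end{proof}

\section{Higher Rayleigh differences and linkages}\label{sec:higher}

\subsection{A bilinear form}

For multiaffine polynomials $f,g$ and a set $S$ of indices, put
\[
 D_S(f,g)=\sum_{I\subset S}(-1)^{|I|}\,\partial_If\cdot\partial_{S\setminus I}\,g.
\]
Replacing $I$ by its complement gives
\begin{equation}\label{eq:symmetry}
 D_S(g,f)=(-1)^{|S|}D_S(f,g).
\end{equation}
For $a\notin R$, separating the subsets that contain $a$ gives
\begin{equation}\label{eq:split}
 D_{R\cup a}(f,g)=D_R(f,\partial_ag)-D_R(\partial_af,g).
\end{equation}
Consequently,
\begin{equation}\label{eq:odd}
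 D_{R\cup a}(f,f)=2D_R(f,\partial_af)\qquad\text{if $|R|$ is odd}.
\end{equation}
For $|S|=2k$, define the \emph{higher Rayleigh difference}
\[
 \Delta_S(f)=\Bigl(-\frac12\Bigr)^kD_S(f,f).
\]
Thus $\Delta_\varnothing(f)=f^2$, and
$\Delta_{\{a,b\}}(f)=\partial_af\,\partial_bf-f\,\partial_a\partial_bf$
is the usual Rayleigh difference.
The latter is nonnegative for real stable $f$ by Br\"and\'en \cite[Theorem~5.6]{Branden}.

\subsection{From nonvanishing to a sign}

\begin{lemma}\label{lem:sign}
For every $M$ and $w$, and every $S\subset V$ of even size, the polynomial $\Delta_S(\Phi_{M,w})$ is nonnegative on $\R^V$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_{M,w}$ and $|S|=2k$.
The polynomial $\partial_S\Phi$ is nonzero.
By continuity, it suffices to consider a point $\xi\in\R^V$ at which $c=\partial_S\Phi(\xi)\ne0$.
Let $g$ be obtained from $\Phi(\xi+x)$ by setting the variables outside $S$ equal to zero.
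Then $g$ is real stable and multiaffine, with top monomial $c\prod_{i\in S}x_i$.

The product $g(-x)g(y)$ is stable.
By Proposition~\ref{prop:LS}, so is
\begin{align*}
 H(x,y)&=\prod_{i\in S}\Bigl(\frac{\partial}{\partial x_i}+\frac{\partial}{\partial y_i}\Bigr)\bigl(g(-x)g(y)\bigr)\\
 &=\sum_{I\subset S}(-1)^{|I|}(\partial_Ig)(-x)\,(\partial_{S\setminus I}\,g)(y).
\end{align*}
For real $t$, let $z_t$ be the vector all of whose coordinates equal $\ii\,t$, and set
\[
 h(t)=H(z_t,z_t)
 =\sum_{I\subset S}(-1)^{|I|}\,\overline{\partial_Ig(z_t)}\;\partial_{S\setminus I}\,g(z_t).
\]
Since $|S|$ is even, conjugation exchanges the terms indexed by $I$ and $S\setminus I$.
Hence $h$ is a real polynomial.
It has degree at most $2k$, and the term indexed by $I$ contributes
\[
 (-1)^{|I|}\,c^2\,(-\ii)^{2k-|I|}\,(\ii)^{|I|}=(-1)^kc^2
\]
to the coefficient of $t^{2k}$.
That coefficient is therefore $(-4)^kc^2\ne0$.
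In particular, $H$ is not identically zero, so stability gives $h(t)\ne0$ for every $t>0$.
Thus $(-1)^kh(t)>0$ for all $t>0$.
Letting $t\to0$ and using $h(0)=D_S(\Phi,\Phi)(\xi)$ completes the proof.
\end{proof}

\subsection{The recursion and proof of Theorem~\ref{thm:general}}

Linkages below are taken in the graph of the weights $w$.
The empty set has a single linkage, with no vertices and weight one.

\begin{proposition}\label{prop:linkage}
Let $\Phi=\Phi_{M,w}$, and let $S\subset V$ have even size.
At every point of $\R^V$,
\[
 \Delta_S(\Phi)\geqslant\sum_{P\in\Link(S)}w(P)\,\bigl(\partial_{V(P)}\Phi\bigr)^2.
\]
\end{proposition}

\begin{proof}
We use induction on $|V|$.
For $S=\varnothing$, both sides equal $\Phi^2$.
Otherwise choose $a\in S$, and put $R=S\setminus a$ and $g=\partial_a\Phi$.
Since $\partial_a^2$ annihilates multiaffine polynomials, $g$ is the polynomial associated with the restrictions of $M$ and $w$ to $V\setminus a$.
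Likewise, $\partial_jg$ is associated with their restrictions to $V\setminus\{a,j\}$.

Let $w^\circ$ be obtained from $w$ by setting all weights at $a$ equal to zero, and put $\Phi^\circ=\Phi_{M,w^\circ}$, with the same matrix $M$.
Then
\[
 \partial_a\Phi^\circ=g,\qquad
 \Phi=\Phi^\circ-\sum_{j\ne a}w_{aj}\,\partial_jg.
\]
As $|R|$ is odd, \eqref{eq:symmetry} and \eqref{eq:odd} give
\[
 D_S(\Phi,\Phi)=2D_R(\Phi,g)
 =D_S(\Phi^\circ,\Phi^\circ)+2\sum_{j\ne a}w_{aj}\,D_R(g,\partial_jg).
\]
For $j\notin S$, \eqref{eq:odd} gives $2D_R(g,\partial_jg)=D_{R\cup j}(g,g)$.
For $j\in R$, \eqref{eq:split} and $\partial_j^2g=0$ give
$D_R(g,\partial_jg)=-D_{R\setminus j}(\partial_jg,\partial_jg)$.
After normalization,
\begin{equation}\label{eq:recursion}
 \Delta_S(\Phi)=\Delta_S(\Phi^\circ)
 +\sum_{j\notin S}w_{aj}\,\Delta_{R\cup j}(g)
 +\sum_{j\in R}w_{aj}\,\Delta_{R\setminus j}(\partial_jg).
\end{equation}
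The first term is nonnegative by Lemma~\ref{lem:sign}, and the induction hypothesis applies to all the others.

It remains to match the resulting bounds with the linkages of $S$.
Each such linkage contains exactly one edge $aj$ at $a$.
If $j\notin S$, deleting $a$ gives a bijection from the linkages containing $aj$ onto the linkages of $R\cup j$ in $G-a$.
If $j\in R$, the edge $aj$ is a whole path, and deleting it gives a bijection onto the linkages of $R\setminus j$ in $G-a-j$.
Thus the bounds for the two sums in~\eqref{eq:recursion} add up to the stated right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Proposition~\ref{prop:linkage} with $M=\mathrm{Id}+L$ at $x=0$, and use Lemma~\ref{lem:model}.
\end{proof}

\section{Correlations of disjoint edges}\label{sec:disjoint}

\subsection{The four-point inequality}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
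Lemma~\ref{lem:pairings} and Theorem~\ref{thm:general} with $k=2$ give~\eqref{eq:four}.
If $S$ has a linkage, the right side is positive.

Suppose that $S$ has no linkage, and let $\{e,f\}$ be a pairing of $S$.
No cycle of $G\cup\{e,f\}$ contains both $e$ and $f$, since deleting them from such a cycle would leave a linkage of $S$ in $G$.
Hence $e$ and $f$ lie in different blocks of $G\cup\{e,f\}$.
The forest polynomial of a graph is the product of those of its blocks.
Thus $Z$, as a function of $(w_e,w_f)$, is the product of a function of $w_e$ and a function of $w_f$, and $\kappa(e,f)=0$.
All three terms on the left of~\eqref{eq:four} therefore vanish.
\end{proof}

As a numerical check, take $K_4$ with unit weights.
Here $Z=38$, $Z_{\{a,b\}}=14$, and $\partial^2Z/\partial w_{ab}\partial w_{cd}=5$.
After multiplication by $Z^2$, the left side of~\eqref{eq:four} is $3(14^2-38\cdot5)=18$.
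The linkages are the three perfect matchings, so the right side is $6$.

\begin{proof}[Proof of Corollary~\ref{cor:symmetry}]
The permutation preserves $Z$ and permutes the three pairings cyclically.
The three terms on the left of~\eqref{eq:four} are therefore equal, and Theorem~\ref{thm:four} gives the first assertion.
For the second, write
\[
 Z=A+Bw_{ab}+Cw_{cd}+Dw_{ab}w_{cd},
\]
where $A,B,C,D$ depend only on the other weights.
Then $Z^2\kappa(ab,cd)=BC-AD$.
\end{proof}

\subsection{Monotonicity}

We need the adjacent case of Problem~\ref{prob:main} for arbitrary weights.
Negative correlation of adjacent edges is due to \cite{Adjacent}.
For completeness, we derive the form needed here from the preceding sections.

\begin{lemma}\label{lem:adjacent}
If the pairs $e$ and $f$ share a vertex, then $\kappa(e,f)\geqslant0$.
\end{lemma}

\begin{proof}
Since $Z$ is affine in $w_e$, we have $\kappa(e,e)=(\partial\log Z/\partial w_e)^2$.
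Now let $e=ab$ and $f=ac$ with $b\ne c$.
A forest on $V$ consists of a forest on $V\setminus a$ together with at most one edge from $a$ to each of its trees.
Hence $Z=\Phi(x)$, where $\Phi$ is the polynomial of Lemma~\ref{lem:model} for $V\setminus a$ and $x_v=w_{av}$.
It follows that $Z^2\kappa(ab,ac)=\Delta_{\{b,c\}}(\Phi)(x)$, which is nonnegative by Lemma~\ref{lem:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
By~\eqref{eq:derivative}, the derivative with respect to $t$ is
\[
 \sum_{b\ne a}\ \sum_{cd}y_by_cy_d\,\kappa(ab,cd),
\]
where $\kappa$ is computed at the weights $w_{ij}+ty_iy_j$.
The terms in which $cd$ meets $ab$ are nonnegative by Lemma~\ref{lem:adjacent}.
The remaining terms sum to
\[
 \sum_{\{b,c,d\}\subset V\setminus a}y_by_cy_d\,
 \bigl(\kappa(ab,cd)+\kappa(ac,bd)+\kappa(ad,bc)\bigr),
\]
where the sum is over three-element subsets.
This is nonnegative by Theorem~\ref{thm:four}.
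\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:four} shows that the three pairings of four vertices cannot all be positively correlated.
It leaves open that one or two of them are.
Our proof sees a forest only through the separation weights $Z_I$, whereas a single term $\kappa(ab,cd)$ also depends on how the trees pair the four vertices.
The following would be a further step towards Problem~\ref{prob:main}.

\begin{question}
Is $\kappa(ab,cd)+\kappa(ac,bd)\geqslant0$ for all weights and all distinct vertices $a,b,c,d$?
\end{question}

We also ask about a strengthening of Problem~\ref{prob:main} that is modelled on the transfer impedance formula for spanning trees.
Write $p_{uv}=\PP(u\lra v)$.

\begin{question}
Does the inequality
\[
 \kappa(ab,cd)\geqslant
 \bigl(\sqrt{p_{ac}\,p_{bd}}-\sqrt{p_{ad}\,p_{bc}}\,\bigr)^2
\]
hold on every weighted graph?
\end{question}

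\end{document}
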